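\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{question}[lem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\title{Concordant strongly quasipositive knots can have distinct Seifert forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K33}
\keywords{Concordance, strongly quasipositive knots, Seifert forms, ribbon cobordisms}

\begin{document}

\begin{abstract}
We construct smoothly concordant strongly quasipositive knots of genus one such that no minimal genus Seifert surface of one knot has the same Seifert form as a minimal genus Seifert surface of the other. This answers a question of Borodzik and Tru\"ol. In higher genus, we find arbitrarily many such knots in one concordance class. We also show that for every $g$ there are strongly quasipositive knots joined by an optimal cobordism of genus $g$, but by no ribbon cobordism of genus $g$ in either direction.
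\end{abstract}

\maketitle

\section{Introduction}

All links and surfaces in this paper are smooth and oriented. A \emph{Seifert surface} for a link in $S^3$ is a compact surface $F\subset S^3$ that is bounded by the link and has no closed component. Its \emph{Seifert form} is the bilinear form
\[
V_F\colon H_1(F)\times H_1(F)\to\Z,\qquad V_F(x,y)=\lk(x,y^+),
\]
where $y^+$ is the push-off of $y$ to the positive side of $F$. A link is \emph{strongly quasipositive} if it is the closure of a braid that can be written as a product of the elements
\[
(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad i<j,
\]
where the $\sigma_i$ are the Artin generators. Such a product describes a Seifert surface with one disk for each strand and one half-twisted band for each factor. Surfaces isotopic to these are called \emph{quasipositive}. A quasipositive Seifert surface for a knot $K$ realizes both the genus $g(K)$ and the smooth $4$-genus $g_4(K)$~\cite{Ben,Rud93}.

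A \emph{cobordism} from a knot $K_0$ to a knot $K_1$ is a connected surface in $S^3\times[0,1]$ with boundary $-K_0\times\{0\}\cup K_1\times\{1\}$. The knots are \emph{concordant} if there is a cobordism of genus zero. We say that $K_0$ and $K_1$ have \emph{distinct Seifert forms} if $V_{F_0}$ and $V_{F_1}$ are non-isometric for \emph{every} choice of minimal genus Seifert surfaces $F_0$ for $K_0$ and $F_1$ for $K_1$. We prove the following.

\begin{theorem}\label{thm:main}
For every $n\geq 1$, there are $n+1$ strongly quasipositive knots of genus $n$ that are pairwise concordant and have pairwise distinct Seifert forms. For every positive integer $m$ with at least two different prime factors, they can be chosen to have Alexander polynomial $\left(mt-(2m-1)+mt^{-1}\right)^n$.
\end{theorem}

For general knots, it is easy to change the Seifert form within a concordance class, for example by adding a slice summand. This raises the genus. Concordant strongly quasipositive knots, on the other hand, have equal genus, and Baker conjectured that they are isotopic if they are fibered~\cite{Bak}. Non-isotopic examples were found by Hedden among twisted Whitehead doubles (see~\cite{Bak}), and Tru\"ol produced infinitely many in the concordance class of each non-trivial strongly quasipositive knot~\cite{Tru}. These constructions leave the Seifert form unchanged. Noting that the same holds for all known constructions, Borodzik and Tru\"ol asked whether concordant strongly quasipositive knots can have distinct Seifert forms~\cite[Question~1.6]{BT}. Theorem~\ref{thm:main} shows that they can, already in genus one.

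Their question was raised with an application to complex curves in mind. A cobordism from $K_0$ to $K_1$ is \emph{optimal} if its genus is $|g_4(K_1)-g_4(K_0)|$. It is \emph{ribbon} if the projection to $[0,1]$ restricts to a Morse function with no critical point of index $2$. The part of a non-singular complex curve in $\C^2$ between two concentric spheres is called a \emph{complex} cobordism, and such cobordisms are both optimal and ribbon; see~\cite[Section~1]{BT}. Feller asked whether quasipositive knots that are joined by an optimal cobordism are always joined by a complex one~\cite{Fel}. Borodzik and Tru\"ol gave quasipositive counterexamples for every genus of the cobordism, by excluding ribbon cobordisms with an obstruction of Livingston~\cite[Theorem~1.2]{BT}. For strongly quasipositive knots, they excluded ribbon cobordisms in genus zero, by a computer calculation of knot Floer homology~\cite[Proposition~1.3]{BT}. Our second result covers every genus.

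\begin{theorem}\label{thm:ribbon}
For every $g\geq 0$, there are strongly quasipositive knots $K_0$ and $K_1$ that are joined by an optimal cobordism of genus $g$, such that there is no ribbon cobordism of genus $g$ from $K_0$ to $K_1$ or from $K_1$ to $K_0$. In particular, no complex cobordism joins them.
\end{theorem}

The forms in Theorem~\ref{thm:main} remain non-isometric after symmetrization. They are, however, $S$-equivalent, so the knots have the same Alexander module. For this reason, Theorem~\ref{thm:ribbon} is not a consequence of Theorem~\ref{thm:main}, and we prove it using non-abelian covers. We do not settle the following stronger version of the question of Borodzik and Tru\"ol.

\begin{question}
Are there concordant strongly quasipositive knots whose Seifert forms are not $S$-equivalent?
\end{question}

\begin{rem}\label{rem:credit}
The proof of Theorem~\ref{thm:main} uses a single knot that bounds two genus one surfaces with non-isometric Seifert forms. These pairs of surfaces go back to Lyon~\cite{Lyo}. Hayden--Kim--Miller--Park--Sundberg~\cite{HKMPS} distinguished such a pair by the symmetrized Seifert form, and Aka--Feller--Miller--Wieser~\cite{AFMW} studied the resulting pairs of forms systematically. We also use the operation of tying a slice knot into a band of a quasipositive surface, which is due to Tru\"ol~\cite{Tru}. The new step is Proposition~\ref{prop:fix}. It says that after knotting sufficiently many bands of a given surface, the symmetrized form of that surface is the only one that occurs in minimal genus.
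\end{rem}

\textbf{Organization.} In Section~\ref{sec:pair}, we collect some facts about quasipositive surfaces and describe the pairs of surfaces from Remark~\ref{rem:credit}. In Section~\ref{sec:tying}, we tie slice knots into bands and determine the possible symmetrized Seifert forms of the resulting knots. Theorems~\ref{thm:main} and~\ref{thm:ribbon} are proved in Sections~\ref{sec:proofmain} and~\ref{sec:proofribbon}.

\section{Pairs of quasipositive Seifert surfaces with the same boundary}\label{sec:pair}

Let $\xi$ be the standard contact structure on $S^3$. The \emph{ribbon} of a Legendrian graph $\Gamma\subset(S^3,\xi)$ is a thin surface that deformation retracts to $\Gamma$ and is tangent to $\xi$ along $\Gamma$, with the orientation of $\xi$. If $L\subset\Gamma$ is a Legendrian knot, then the Seifert form $V$ of the ribbon satisfies $V(L,L)=\tb(L)$, where $\tb$ is the Thurston--Bennequin number. We will use two known results.
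\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} A Seifert surface is quasipositive if and only if it is isotopic to the ribbon of a Legendrian graph in $(S^3,\xi)$~\cite{BI}.
\item\label{Q2} Plumbings and boundary connected sums of quasipositive Seifert surfaces are quasipositive~\cite{Rud98}.
\end{enumerate}

For a Seifert surface $F$, we write $S_F=V_F+V_F^T$ for the \emph{symmetrized Seifert form}, and we put
\[
Q_F(x)=-V_F(x,x)=-\tfrac12 S_F(x,x).
\]
If $F$ has genus $g$ and its boundary is a knot $K$, then the normalized Alexander polynomial of $K$ is $\Delta_K(t)=t^{-g}\det(V_F-tV_F^T)$. Hence
\begin{equation}\label{eq:det}
\det S_F=(-1)^g\Delta_K(-1).
\end{equation}
In particular, $\det S_F$ depends only on $K$ and $g$.

\begin{lem}\label{lem:pair}
Let $p,q\geq 2$ be coprime and let $m=pq$. There is a knot with Alexander polynomial $mt-(2m-1)+mt^{-1}$ that bounds two quasipositive Seifert surfaces $F$ and $F'$ of genus one such that
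\begin{enumerate}[label=(\roman*)]
\item $Q_F$ is positive definite and takes the value $1$ on exactly two classes,
\item $Q_{F'}$ is positive definite and does not take the value $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T\subset S^3$ be an unknotted torus. We use the standard basis of $H_1(T)$, in which the two push-offs of a curve of class $(x_1,x_2)$ have linking numbers $x_1y_2$ and $x_2y_1$ with a curve of class $(y_1,y_2)$. Fix integers $r$ and $s$ with $ps-qr=1$.

One of the tori $\{|z_1|=\text{const}\}$ in $S^3\subset\C^2$ is foliated by Legendrian curves of class $(p,-q)$. By perturbing it, we may take $T$ to be a convex torus in standard form, with two dividing curves of class $(p,-q)$ and with Legendrian ruling curves of class $(r,-s)$; see~\cite[Section~3]{Hon} and~\cite{EH01}. The dividing curves cut $T$ into two annuli $A$ and $A'$. Their cores $c$ and $c'$ can be taken to be Legendrian divides, that is, curves along which $T$ is tangent to $\xi$. We orient both in the class $(p,-q)$. Let $e$ be a ruling curve. It meets each of $c$, $c'$ and the two dividing curves exactly once. The contact framing of a Legendrian curve on a convex surface is the surface framing minus half the number of its intersections with the dividing set. Therefore
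\begin{equation}\label{eq:tb}
\tb(c)=\tb(c')=-m\qquad\text{and}\qquad \tb(e)=-rs-1.
\end{equation}
Orient $A'$ so that it agrees with $\xi$ along $c'$. Orient $A$ so that $\partial A=\partial A'$ as oriented links.

Let $a=e\cap A$. In a collar on one side of $T$, choose a half-disk $D$ that lies over $a$, so that $D\cap T=a$, and write $\partial D=a\cup\delta$. Let $b$ be a narrow band with core $\delta$ that meets $T$ only in its two ends, which are short arcs in the two components of $\partial A$. Any two such bands differ by half twists. Choose the twisting so that $A\cup b$ is orientable and the curve $d=\partial D$ has self-linking $-1$ on it. After smoothing corners, the surfaces
\[
F=A\cup b\qquad\text{and}\qquad F'=A'\cup b
\]
are Seifert surfaces of genus one for one and the same oriented knot. Put $d'=\delta\cup(e\cap A')$, oriented like $e$. Then $(c,d)$ is a basis of $H_1(F)$ and $(c',d')$ is a basis of $H_1(F')$. We split the rest of the proof into three claims.

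\begin{claim}\label{claim:forms}
For a suitable orientation of $d$, we have in these bases
\[
Q_F(X,Y)=mX^2+XY+Y^2\quad\text{and}\quad Q_{F'}(X,Y)=mX^2+(ps+qr)XY+(rs+1)Y^2.
\]
\end{claim}
\begin{claim}\label{claim:qp}
The surfaces $F$ and $F'$ are quasipositive.
\end{claim}
\begin{claim}\label{claim:values}
The forms $Q_F$ and $Q_{F'}$ satisfy \textup{(i)} and \textup{(ii)}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:forms}]
We have $V_F(c,c)=-m$ and $V_F(d,d)=-1$. One push-off of $c$ meets $D$ once and the other is disjoint from $D$. Thus $S_F(c,d)=\pm1$, and we orient $d$ so that it is $-1$. This gives the formula for $Q_F$, and $\det S_F=4m-1$.

Similarly, $V_{F'}(c',c')=-m$. Both push-offs of $c'$ are disjoint from $D$, and $d'$ is isotopic to $e$ across $D$. Hence $S_{F'}(c',d')=-ps-qr$. Let $v=V_{F'}(d',d')$. By~\eqref{eq:det},
\[
4m-1=\det S_{F'}=-4mv-(ps+qr)^2=-4mv-4mrs-1,
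\]
where we used $ps-qr=1$ in the last step. It follows that $v=-rs-1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:qp}]
The union of $b$ with a rectangular neighborhood of $a$ in $A$ is an unknotted annulus with framing $-1$, that is, a positive Hopf band. The surface $F$ is a plumbing of this Hopf band and $A$. The annulus $A$ is isotopic to the ribbon of $c$, with either orientation, since an annulus can be turned over by a rotation about its core. So $F$ is quasipositive by~\ref{Q1} and~\ref{Q2}.

Now let $R$ be the ribbon of the Legendrian graph $c'\cup e$. Since $T$ is tangent to $\xi$ along $c'$, the surface $R$ is isotopic to the union of $A'$ and a band with core $a$. Pushing this band across $D$, we see that $R$ is isotopic to $A'\cup b'$ for a band $b'$ with the same core and the same ends as $b$. Both $R$ and $F'$ are orientable, so $b'$ differs from $b$ by some number of full twists. This number is $V_R(e,e)-V_{F'}(d',d')$, which is zero by~\eqref{eq:tb} and Claim~\ref{claim:forms}. Thus $F'$ is isotopic to $R$, and it is quasipositive by~\ref{Q1}.
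\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:values}]
Completing squares gives
\[
4\,Q_F=(2Y+X)^2+(4m-1)X^2,\qquad
4m\,Q_{F'}=\bigl(2mX+(ps+qr)Y\bigr)^2+(4m-1)Y^2.
\]
So both forms are positive definite, and $Q_F=1$ exactly at $(X,Y)=(0,\pm1)$. Suppose that $Q_{F'}(X,Y)=1$. Then $|Y|\leq 1$, and $Y\neq0$ because $m>1$. We may assume $Y=1$, so that $2mX+ps+qr=\pm1$. Hence $2pq$ divides one of the numbers $ps+qr-1=2qr$ and $ps+qr+1=2ps$. This means that $p$ divides $r$ or $q$ divides $s$. Both contradict $ps-qr=1$.
\end{proof}

Finally, $\det V_F=\frac14(\det S_F+1)=m$, which gives the stated Alexander polynomial.
\end{proof}

For example, for $(p,q)=(2,3)$ the knot is the $(-6)$-twisted positive Whitehead double of the left-handed trefoil. The two forms are then equivalent to $X^2+XY+6Y^2$ and $2X^2+XY+3Y^2$.

\section{Tying slice knots into bands to fix the symmetrized Seifert form}\label{sec:tying}

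We call a knot \emph{admissible} if it is slice and has a Legendrian representative with $\tb=-1$. The unknot is admissible, and so are the mirror images $m(9_{46})$ and $m(10_{140})$~\cite{CNS}. The formula
\begin{equation}\label{eq:sum}
\tb(L_1\#L_2)=\tb(L_1)+\tb(L_2)+1
\end{equation}
for Legendrian connected sums~\cite{EH03} shows that connected sums of admissible knots are admissible.

Throughout this section, let $F$ be a quasipositive Seifert surface of genus $g\geq1$ for a knot $K$. By~\ref{Q1}, we may assume that $F$ is the ribbon of a connected Legendrian graph $\Gamma$. Choose a spanning tree of $\Gamma$ and let $e_1,\dots,e_{2g}$ be the remaining edges. Each $e_i$ lies on a unique cycle $x_i$ whose other edges belong to the tree, and $x_1,\dots,x_{2g}$ is a basis of $H_1(F)$. Let $\eta_i\subset S^3\setminus F$ be a small circle around the band of $F$ with core $e_i$, oriented so that
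\[
\lk(x_i,\eta_j)=\delta_{ij}.
\]
These circles bound disjoint disks, so $\eta=\eta_1\cup\dots\cup\eta_{2g}$ is an unlink. Let $M\supset F$ be its exterior and let $T_i$ be the component of $\partial M$ around $\eta_i$.

Given knots $C_1,\dots,C_{2g}$, glue the exterior $E_i$ of $C_i$ to $M$ along $T_i$, so that the longitude of $C_i$ is glued to the meridian of $\eta_i$ and the meridian of $C_i$ to the longitude of $\eta_i$. The result is again $S^3$. We denote the images of $F$ and $K$ in this new $3$-sphere by $\widetilde F$ and $\widetilde K$. The surface $\widetilde F$ is obtained from $F$ by tying $C_i$, with framing zero, into the band with core $e_i$.

The following lemma is a version, for several bands at once, of the construction in~\cite[Section~3]{Tru}. We give a short proof in terms of Legendrian graphs.

\begin{lem}\label{lem:tie}
Let $C_1,\dots,C_{2g}$ be admissible. Then $\widetilde F$ is quasipositive and $\widetilde K$ is concordant to $K$. Moreover, disjoint closed curves in $M$ have the same linking number in the old and in the new $3$-sphere. In particular, $V_{\widetilde F}=V_F$.
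\end{lem}

\begin{proof}
For each $i$, take the Legendrian connected sum of $e_i$, at an interior point, with a representative of $C_i$ that has $\tb=-1$. The ribbon of the resulting graph is $F$ with $C_i$ tied into the $i$th band. By~\eqref{eq:sum}, the number of full twists added to this band is $-1+1=0$. So this ribbon is $\widetilde F$, which is therefore quasipositive by~\ref{Q1}.

Tying in the knots one at a time exhibits $\widetilde K$ as the result of a sequence of untwisted satellite operations with slice companions. Each of them preserves the concordance class: one carries the pattern along a tubular neighborhood of a concordance from the unknot to $C_i$.

Finally, a curve in $M$ has a Seifert surface in the old $3$-sphere that meets the neighborhood of each $\eta_i$ in meridional disks. Replacing these disks by parallel Seifert surfaces for $C_i$ in $E_i$ gives a Seifert surface in the new $3$-sphere that has the same intersection with $M$. This proves the statement on linking numbers.
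\end{proof}

The knot $K$ may have other minimal genus Seifert surfaces, with other Seifert forms. The main result of this section is that, for suitable $C_i$, no other symmetrized form survives the passage to $\widetilde K$. For the rest of the section, we take
\[
C_1=\dots=C_{2g}=m(9_{46}).
\]
Apart from admissibility, we only use that this knot is hyperbolic~\cite{KnotInfo}.

\begin{prop}\label{prop:fix}
For every minimal genus Seifert surface $G$ for $\widetilde K$, the form $S_G$ is isometric to $S_F$.
\end{prop}

The geometric input is the following lemma, whose proof we defer to the end of the section.

\begin{lem}\label{lem:off}
Every minimal genus Seifert surface for $\widetilde K$ can be isotoped into the interior of $M$, keeping $\widetilde K$ fixed.
\end{lem}

The algebraic input comes from twisting along $\eta$. For $u=(u_1,\dots,u_{2g})\in\Z^{2g}$, let $K_u\subset S^3$ be the knot obtained from $K$ by $(-1/u_i)$-surgery on each $\eta_i$, where $u_i=0$ means that no surgery is performed. These surgeries change the linking number of two disjoint curves $x,y\subset M$ by $\sum_i u_i\lk(x,\eta_i)\lk(y,\eta_i)$. The surface $F$ becomes a Seifert surface for $K_u$. If $S$ is the matrix of $S_F$ in the basis $x_1,\dots,x_{2g}$ and $U=\diag(u_1,\dots,u_{2g})$, then~\eqref{eq:det} gives
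\begin{equation}\label{eq:twist}
(-1)^g\Delta_{K_u}(-1)=\det(S+2U).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
Since $\widetilde F$ is quasipositive, $\widetilde K$ has genus $g$, and hence so does $G$. By Lemma~\ref{lem:off}, we may assume that $G\subset M$. Then $G$ is also a Seifert surface for $K$ in the old $3$-sphere, and by Lemma~\ref{lem:tie} it has the same Seifert form there. Let $S'$ be the matrix of $S_G$ in a basis $y_1,\dots,y_{2g}$ of $H_1(G)$, and let $B$ be the integer matrix with entries $B_{ki}=\lk(y_k,\eta_i)$. The proposition follows from two claims.

\begin{claim}\label{claim:minors}
The matrix $B$ lies in $\GL_{2g}(\Z)$, and $S''=B^{-1}S'(B^{-1})^T$ has the same principal minors as $S$.
\end{claim}
\begin{claim}\label{claim:signs}
There is a diagonal matrix $N$ with diagonal entries $\pm1$ such that $S''=NSN$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:minors}]
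The surface $G$ also becomes a Seifert surface of genus $g$ for $K_u$. Its symmetrized Seifert matrix is then $S'+2BUB^T$. By~\eqref{eq:det} and~\eqref{eq:twist},
\[
\det(S'+2BUB^T)=\det(S+2U)\qquad\text{for all }u\in\Z^{2g}.
\]
This is therefore an identity of polynomials in $u_1,\dots,u_{2g}$. Comparing the coefficients of $u_1\cdots u_{2g}$ gives $(\det B)^2=1$. Consequently $\det(S''+2U)=\det(S+2U)$. For a subset $I\subset\{1,\dots,2g\}$, the coefficient of $\prod_{i\notin I}2u_i$ in $\det(S+2U)$ is the principal minor of $S$ with rows and columns in $I$, and likewise for $S''$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:signs}]
This is a known property of real symmetric matrices (compare~\cite{ES}), and we recall the argument. The principal minors of sizes one and two show that $S''_{ii}=S_{ii}$ and $(S''_{ij})^2=S_{ij}^2$. Consider the graph with vertices $1,\dots,2g$ that has an edge $ij$ whenever $i\neq j$ and $S_{ij}\neq0$. For each edge, write $S''_{ij}=\varepsilon_{ij}S_{ij}$ with $\varepsilon_{ij}=\pm1$.

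Let $Z$ be a cycle in this graph that has no chord, and expand the principal minor on the vertices of $Z$ as a sum over permutations. Only two kinds of permutations contribute: products of disjoint transpositions, and the two rotations of $Z$. Those of the first kind contribute equally to the minors of $S$ and $S''$. The two rotations together contribute $\pm2\prod_{ij\in Z}S_{ij}$ to the minor of $S$, and the corresponding expression to that of $S''$. Hence $\prod_{ij\in Z}\varepsilon_{ij}=1$.

A cycle with a chord is the sum modulo $2$ of two shorter cycles, so the same equation holds for every cycle. Thus there are signs $\nu_i$ with $\varepsilon_{ij}=\nu_i\nu_j$ for all edges, and we take $N=\diag(\nu_1,\dots,\nu_{2g})$.
\end{proof}

Together, the two claims give $S'=(BN)S(BN)^T$ with $BN\in\GL_{2g}(\Z)$.
\end{proof}

It remains to prove Lemma~\ref{lem:off}. The proof is a cut-and-paste argument of the kind used by Schubert for the genus of satellite knots~\cite{Sch}.

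\begin{proof}[Proof of Lemma~\ref{lem:off}]
We first check that the tori $T_i$ are incompressible in the exterior of $\widetilde K$. It suffices to check this on both sides. The torus $T_i$ is incompressible in $E_i$ because $C_i$ is non-trivial. Suppose that it compresses in $M\setminus K$. The boundary of a compressing disk is null-homologous in the exterior of $\eta_i$, so it is a longitude. Then $\eta_i$ bounds a disk disjoint from $K$ and from the other components of $\eta$, and $K_u$ does not depend on $u_i$. This contradicts~\eqref{eq:twist}, since the polynomial on the right-hand side contains the monomial $u_1\cdots u_{2g}$.

Let $G$ be a minimal genus Seifert surface for $\widetilde K$. Isotope it so that it meets $T_1\cup\dots\cup T_{2g}$ transversely in as few curves as possible. The surface $G$ and the tori are incompressible, and the knot exterior is irreducible. By the usual innermost disk argument, every curve of intersection is essential both in $G$ and in the torus that contains it.

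Suppose that $P=G\cap E_i$ is non-empty for some $i$. Every component of $P$ has boundary, and none of them is a disk. The meridian and the longitude of $\eta_i$ are disjoint from $\widetilde F$, so every closed curve in $T_i$ has linking number zero with $\widetilde K$. Hence it has algebraic intersection number zero with $G$, and so with $\partial P$. It follows that $\partial P$ consists of parallel curves in $T_i$, with equally many in each direction.

Join two adjacent, oppositely oriented curves of $\partial P$ by an annulus in a collar of $T_i$ in $E_i$. Repeat this with the remaining curves, each time going deeper into the collar. We obtain disjoint oriented annuli whose total boundary is $\partial P$. Let $G'$ be the surface obtained from $G$ by replacing $P$ with these annuli. Then $\chi(G')=\chi(G)-\chi(P)$.

No component of $G'$ is a sphere. Indeed, such a sphere would contain some curves of $\partial P$, and an innermost one would bound a disk in $G$. So discarding the closed components of $G'$ does not lower the Euler characteristic, and it leaves a Seifert surface for $\widetilde K$. Since $G$ has minimal genus, we conclude that $\chi(P)\geq0$.

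Thus all components of $P$ are annuli. They are incompressible in $E_i$, since their boundary curves are essential in $T_i$. As $C_i$ is hyperbolic, they are parallel into $T_i$. Pushing an outermost one out of $E_i$ reduces the number of curves of intersection, which is a contradiction. Hence $G$ is disjoint from all the $E_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We now apply Proposition~\ref{prop:fix} to different Seifert surfaces for the same knot.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $m=pq$ with coprime $p,q\geq2$. Let $F$ and $F'$ be the surfaces from Lemma~\ref{lem:pair}, and let $J$ be their common boundary. For $0\leq j\leq n$, let $F_j$ be the boundary connected sum of $j$ copies of $F$ and $n-j$ copies of $F'$. By~\ref{Q2}, each $F_j$ is a quasipositive Seifert surface of genus $n$. Its boundary is the connected sum $nJ$ of $n$ copies of $J$.

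The form $Q_{F_j}$ is the orthogonal sum of $j$ copies of $Q_F$ and $n-j$ copies of $Q_{F'}$. All summands are integral and positive definite. So a class on which $Q_{F_j}$ takes the value $1$ lies in a single summand, and by Lemma~\ref{lem:pair} there are exactly $2j$ such classes.

Let $K_j$ be the boundary of the surface obtained from $F_j$ by tying $m(9_{46})$ into $2n$ bands, as in Section~\ref{sec:tying}. By Lemma~\ref{lem:tie}, the knot $K_j$ is strongly quasipositive of genus $n$, it is concordant to $nJ$, and it has Alexander polynomial $\Delta_J^n$. In particular, $K_0,\dots,K_n$ are pairwise concordant.

By Proposition~\ref{prop:fix}, every minimal genus Seifert surface $G$ for $K_j$ satisfies
\[
\#\{x\in H_1(G)\mid V_G(x,x)=-1\}=2j.
\]
The left-hand side is an isometry invariant of $V_G$. Hence $K_0,\dots,K_n$ have pairwise distinct Seifert forms.
\end{proof}

\begin{rem}
If two Seifert surfaces are the two ends of a product $G\times[0,1]$ embedded in $S^3\times[0,1]$, then their Seifert forms are isometric. So for $i\neq j$, no concordance from $K_i$ to $K_j$ extends to such a product between minimal genus Seifert surfaces.
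\end{rem}

\begin{rem}
Iida and Suzuki proved that every minimal genus Seifert surface for a strongly quasipositive knot is quasipositive~\cite{IS}. This gives a second proof that the surface $F'$ in Lemma~\ref{lem:pair} is quasipositive. Combined with Proposition~\ref{prop:fix}, it also gives the following. For every strongly quasipositive knot $K$ and every minimal genus Seifert surface $F$ for $K$, there is a strongly quasipositive knot concordant to $K$ all of whose minimal genus Seifert surfaces have symmetrized Seifert form isometric to $S_F$.
\end{rem}

\section{Proof of Theorem~\ref{thm:ribbon}}\label{sec:proofribbon}

We write $\Sigma_k(K)$ for the $k$-fold cyclic branched cover of a knot $K$. We will compare the homology of $3$-fold covers of double branched covers. The idea of bounding the number of critical points of a cobordism by means of such metacyclic covers is due to Livingston~\cite{Liv}. We give a direct argument for the case we need.

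Apply the construction of Section~\ref{sec:tying} to the quasipositive genus one Seifert surface for the right-handed trefoil $T_{2,3}$. Each of the curves $\eta_1$ and $\eta_2$ has two lifts to the lens space $\Sigma_2(T_{2,3})$, and these two lifts represent opposite homology classes. The lifts of $\eta_1$ and $\eta_2$ together generate $H_1(\Sigma_2(T_{2,3}))\cong\Z/3$; see~\cite[Chapter~9]{Lic}. After renumbering, we may thus assume that each lift of $\eta_1$ is a generator.

For an admissible knot $C$, let $J(C)$ be the knot obtained by taking $C_1=C$ and taking $C_2$ to be the unknot. By Lemma~\ref{lem:tie}, it is strongly quasipositive and concordant to $T_{2,3}$, and $H_1(\Sigma_2(J(C)))\cong\Z/3$.

\begin{lem}\label{lem:cover}
Let $\F$ be a field of characteristic different from $3$, and let $h=\dim H_1(\Sigma_3(C);\F)$. Let $Y$ be the connected sum of $a$ copies of $\Sigma_2(J(C))$, and let $\widehat Y$ be the $3$-fold cover of $Y$ given by a non-zero homomorphism $\varphi\colon H_1(Y)\to\Z/3$. Then
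\[
\dim H_1(\widehat Y;\F)=2kh+2k-2,
\]
where $k\in\{1,\dots,a\}$ is the number of summands on which $\varphi$ is non-zero.
\end{lem}

\begin{proof}
Suppose first that $a=1$. The manifold $Y$ is obtained from $\Sigma_2(T_{2,3})$ by replacing neighborhoods of the two lifts of $\eta_1$ with copies of the exterior $E$ of $C$. The $3$-fold cover of $\Sigma_2(T_{2,3})$ is $S^3$. Each lift of $\eta_1$ has connected preimage in it, because it generates the first homology. So $\widehat Y$ is obtained from $S^3$ by replacing two solid tori with copies of the $3$-fold cyclic cover $\widehat E$ of $E$. The lifted longitude of $C$ takes the place of the meridian of each solid torus.

We have $H_1(\widehat E)\cong\Z\oplus H_1(\Sigma_3(C))$. The group $H_1(\partial\widehat E)$ maps onto the first summand, and the kernel is generated by the lifted longitude. Comparing the Mayer--Vietoris sequences for $\widehat Y$ and $S^3$ gives $H_1(\widehat Y)\cong H_1(\Sigma_3(C))^2$.

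In general, $\widehat Y$ is the connected sum of $k$ copies of the manifold just described, $3(a-k)$ copies of $\Sigma_2(J(C))$, and $2k-2$ copies of $S^1\times S^2$. Since $H_1(\Sigma_2(J(C));\F)=0$, the formula follows.
\end{proof}

\begin{lem}\label{lem:obstruction}
Let $K_-$ and $K_+$ be knots and let $Y_\pm=\Sigma_2(K_\pm)$. Suppose that $H_1(Y_\pm)\cong(\Z/3)^{a_\pm}$, that $a_->2g$, and that there is a ribbon cobordism of genus $g$ from $K_-$ to $K_+$. Then there are connected $3$-fold cyclic covers $\widehat Y_\pm$ of $Y_\pm$ such that, for every field $\F$,
\[
\dim H_1(\widehat Y_-;\F)\leq\dim H_1(\widehat Y_+;\F)+6g.
\]
\end{lem}

\begin{proof}
Let $W$ be the double cover of $S^3\times[0,1]$ branched along the cobordism. A critical point of index $i$ on the cobordism contributes a handle of index $i+1$ to $W$; see~\cite[Chapter~6]{GS}. So $W$ is built from $Y_-\times[0,1]$ by attaching $1$- and $2$-handles, and $\chi(W,Y_-)=2g$. Dually, $W$ is built from $Y_+\times[0,1]$ by attaching $2$- and $3$-handles, so $\pi_1(Y_+)\to\pi_1(W)$ is surjective.

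It follows that $H_1(W)$ is a vector space over $\Z/3$. In particular, $H_1(W,Y_-)$ is finite, and so $H_2(W,Y_-)$ is free abelian of rank $2g$. The group $H_1(Y_-)$ cannot be generated by $2g$ elements. By the exact sequence of the pair $(W,Y_-)$, the map $H_1(Y_-)\to H_1(W)$ is therefore non-zero. Hence there is a homomorphism $H_1(W)\to\Z/3$ that is non-zero on $H_1(Y_-)$. By surjectivity, it is also non-zero on $H_1(Y_+)$. Let $\widehat W$ be the corresponding cover. Its two ends $\widehat Y_\pm$ are connected.

Lifting the handle decompositions shows that $H_1(\widehat Y_+;\F)\to H_1(\widehat W;\F)$ is surjective and that
\[
\dim H_2(\widehat W,\widehat Y_-;\F)-\dim H_1(\widehat W,\widehat Y_-;\F)=3\chi(W,Y_-)=6g.
\]
The exact sequence
\[
H_2(\widehat W,\widehat Y_-;\F)\to H_1(\widehat Y_-;\F)\to H_1(\widehat W;\F)\to H_1(\widehat W,\widehat Y_-;\F)\to0
\]
now gives $\dim H_1(\widehat Y_-;\F)-6g\leq\dim H_1(\widehat W;\F)\leq\dim H_1(\widehat Y_+;\F)$.
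\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
Up to units, the Alexander polynomials of $9_{46}$ and $10_{140}$ are $2t^2-5t+2$ and $(t^2-t+1)^2$~\cite{KnotInfo}. The order of $H_1(\Sigma_3(C))$ is $|\Delta_C(e^{2\pi i/3})|^2$, which equals $49$ for the first knot and $16$ for the second. Let $C$ be the connected sum of $6g+1$ copies of $m(9_{46})$, and let $C'$ be the connected sum of $6g+1$ copies of $m(10_{140})$. Both knots are admissible, and
\begin{align*}
\dim H_1(\Sigma_3(C);\F_7)&\geq6g+1, & H_1(\Sigma_3(C);\F_2)&=0,\\
\dim H_1(\Sigma_3(C');\F_2)&\geq6g+1, & H_1(\Sigma_3(C');\F_7)&=0.
\end{align*}

Let $K_0$ be the connected sum of $2g+1$ copies of $J(C)$, and let $K_1$ be the connected sum of $3g+1$ copies of $J(C')$. These knots are strongly quasipositive by~\ref{Q2}. They are concordant to connected sums of $2g+1$ and $3g+1$ right-handed trefoils, respectively. So $g_4(K_1)-g_4(K_0)=g$, and there is a cobordism of genus $g$ between them, which is optimal.

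Suppose that there is a ribbon cobordism of genus $g$ from $K_0$ to $K_1$, or from $K_1$ to $K_0$. Take $\F=\F_7$ in the first case and $\F=\F_2$ in the second. In both cases, Lemma~\ref{lem:obstruction} applies, with $a_-\geq2g+1$ and $a_+\leq3g+1$. For the covers it provides, Lemma~\ref{lem:cover} gives
\[
\dim H_1(\widehat Y_-;\F)\geq2(6g+1)\qquad\text{and}\qquad\dim H_1(\widehat Y_+;\F)\leq2(3g+1)-2=6g.
\]
Thus $12g+2\leq12g$, a contradiction. The last assertion of the theorem follows because complex cobordisms are optimal and ribbon.
\end{proof}

\end{document}
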